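# A trace-free proof of the sharp rate for accumulated spectrograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Pereira and Romero proved that the accumulated spectrogram of a set $\Omega$ differs from $1_\Omega$ in $L^1$ by at most a constant times the perimeter of $\Omega$. We give a short, self-contained proof with the same constant. It uses no trace formula and no sum or count of eigenvalues. The errors inside and outside $\Omega$ differ by less than $1$, so it suffices to bound one of them. One of the two can always be bounded pointwise, according to whether a single eigenvalue lies above or below $1/2$. We also give a short proof that the rate is sharp.

## 1. The theorem

Fix $g\in L^2(\mathbb R^d)$ with $\|g\|_2=1$. For $z=(x,\xi)\in\mathbb R^{2d}$ put
$$g_z(t)=e^{2\pi i\xi\cdot t}g(t-x),\qquad V_gf(z)=\langle f,g_z\rangle .$$
Then $\|g_z\|_2=1$ and $|\langle g_z,g_w\rangle|=|V_gg(w-z)|$. Plancherel's theorem in $\xi$, followed by integration in $x$, gives
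$$\int_{\mathbb R^{2d}}|\langle f,g_z\rangle|^2\,dz=\|f\|_2^2. \tag{1}$$

Daubechies' localization operator [5] of a measurable set $E\subset\mathbb R^{2d}$ is the positive operator $H_E$ on $L^2(\mathbb R^d)$ defined by
$$\langle H_Ef,f\rangle=\int_E|\langle f,g_w\rangle|^2\,dw. \tag{2}$$
By (1), $H_E+H_{E^c}=I$.

Let $\Omega$ have finite measure. Then $H_\Omega$ is compact: if $f_n\to0$ weakly, then $\|H_\Omega^{1/2}f_n\|_2\to0$ by (2) and dominated convergence. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, with any choice of orthonormal eigenfunctions $h_1,h_2,\dots$. The *accumulated spectrogram* is
$$\rho_\Omega(z)=\sum_{k=1}^{N}|V_gh_k(z)|^2,\qquad N=\lceil|\Omega|\rceil .$$

As in [2], the perimeter of $\Omega$ and the moment of the window are
$$|\partial\Omega|=\sup\Big\{\int_\Omega\operatorname{div}\Phi:\ \Phi\in C_c^1(\mathbb R^{2d},\mathbb R^{2d}),\ |\Phi|\le1\Big\},$$
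$$\|g\|_{M^*}^2=\int_{\mathbb R^{2d}}|u|\,|V_gg(u)|^2\,du .$$
We write $g\in M^*$ if the last integral is finite.

**Theorem 1** (Abreu–Pereira–Romero). *Let $g\in M^*$ with $\|g\|_2=1$, and let $\Omega\subset\mathbb R^{2d}$ have finite measure and finite perimeter. Then*
$$\|\rho_\Omega-1_\Omega\|_{L^1}\le 1+2\|g\|_{M^*}^2\,|\partial\Omega| .$$
*In particular, if $|\partial\Omega|\ge1$, then $\|\rho_\Omega-1_\Omega\|_{L^1}\le C_g|\partial\Omega|$ with $C_g=1+2\|g\|_{M^*}^2$.*

This contains the main result of [2], Theorem 1.5, which is stated there for compact $\Omega$.

### Previous work

Abreu, Gröchenig and Romero [1] introduced $\rho_\Omega$ and proved a bound of order $\sqrt{|\Omega|\,|\partial\Omega|}$. The sharp order $|\partial\Omega|$ is due to [2]. That proof is the simplest one I know of in the literature, and it has four ingredients:

1. Integral formulas for $\operatorname{tr}H_\Omega$ and $\operatorname{tr}H_\Omega^2$, quoted from [1].
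2. A convolution estimate for functions of bounded variation, also quoted from [1].
3. The inequality $|\Omega|-\sum_{k\le N}\lambda_k\le\sum_k\lambda_k(1-\lambda_k)$, proved by splitting and rearranging the series. This is the central computation.
4. Formulas expressing the errors inside and outside $\Omega$ as sums of eigenvalues.

Luef and Skrettingland [7, Theorem 6.1] extended the theorem to mixed-state localization operators by the same argument, and recorded the constant above. Halvdansson [6] adapted the method to Gabor frames.

### What is new

The contribution is the proof in Section 2. It removes ingredients 1, 3 and 4, and uses the following observation in their place. If $P$ is the orthogonal projection onto the span of $h_1,\dots,h_N$, then
$$P\le 2H_\Omega\qquad\text{or}\qquad I-P\le 2H_{\Omega^c}.$$
The operator $H_\Omega^2$ never appears, and we do not need to know that the eigenvalues are summable. Of ingredient 2 we keep only the classical inequality for translates of a set, and we include its proof.

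Section 3 contains two complements that are not needed for Theorem 1: pointwise bounds, and a direct proof of sharpness.

## 2. Proof of Theorem 1

If $|\Omega|=0$ there is nothing to prove, so assume $N\ge1$. Let $P$ be the orthogonal projection onto the span of $h_1,\dots,h_N$. Then
$$\rho_\Omega(z)=\langle Pg_z,g_z\rangle\ge0,\qquad 1-\rho_\Omega(z)=\langle (I-P)g_z,g_z\rangle\ge0 .$$

**Step 1: it suffices to bound the error on one side.** The errors inside and outside $\Omega$ are
$$a=\int_\Omega(1-\rho_\Omega),\qquad b=\int_{\Omega^c}\rho_\Omega .$$
By (1), $\int\rho_\Omega=N$, so $b-a=N-|\Omega|\in[0,1)$. Therefore
$$\|\rho_\Omega-1_\Omega\|_{L^1}=a+b\le1+2\min(a,b). \tag{3}$$

**Step 2: the dichotomy.** Put
$$J=\int_\Omega\int_{\Omega^c}|\langle g_z,g_w\rangle|^2\,dw\,dz .$$
The integrand is symmetric in $z$ and $w$. The positive operators $H_\Omega$ and $H_{\Omega^c}=I-H_\Omega$ leave the range and the kernel of $P$ invariant.

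If $\lambda_N\ge\frac12$, then $H_\Omega\ge\frac12$ on the range of $P$. Hence $P\le2H_\Omega$, and by (2),
$$b\le2\int_{\Omega^c}\langle H_\Omega g_z,g_z\rangle\,dz=2J .$$

If $\lambda_N<\frac12$, then $H_{\Omega^c}\ge1-\lambda_N>\frac12$ on the kernel of $P$. Hence $I-P\le2H_{\Omega^c}$, and by (2),
$$a\le2\int_{\Omega}\langle H_{\Omega^c} g_z,g_z\rangle\,dz=2J .$$

In both cases, (3) gives
$$\|\rho_\Omega-1_\Omega\|_{L^1}\le1+4J. \tag{4}$$

**Step 3: the perimeter.** Let $\omega(u)=\|1_\Omega(\cdot-u)-1_\Omega\|_{L^1}$. By symmetry and the substitution $z=w-u$,
$$2J=\iint|1_\Omega(z)-1_\Omega(w)|\,|V_gg(w-z)|^2\,dz\,dw=\int\omega(u)\,|V_gg(u)|^2\,du. \tag{5}$$

It is classical that $\omega(u)\le|u|\,|\partial\Omega|$. To see this, take a real $\varphi\in C_c^1(\mathbb R^{2d})$ with $|\varphi|\le1$. The field $\Phi(z)=u\int_0^1\varphi(z+tu)\,dt$ is in $C_c^1$, with $|\Phi|\le|u|$ and $\operatorname{div}\Phi(z)=\varphi(z+u)-\varphi(z)$. Thus
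$$\int\big(1_\Omega(z-u)-1_\Omega(z)\big)\varphi(z)\,dz=\int_\Omega\operatorname{div}\Phi\le|u|\,|\partial\Omega| ,$$
and the supremum of the left side over $\varphi$ is $\omega(u)$.

So (5) gives $2J\le\|g\|_{M^*}^2|\partial\Omega|$, and (4) proves the theorem. $\qquad\blacksquare$

## 3. Complements

In this section $g$ is any unit vector in $L^2(\mathbb R^d)$.

### Pointwise bounds

The trace argument controls the total error. Step 2 also shows where the error is located. Let $r(z)$ be the distance from $z$ to the topological boundary of $\Omega$, and put
$$T(r)=\int_{|u|\ge r}|V_gg(u)|^2\,du .$$

**Proposition 2.** *If $0<|\Omega|<\infty$, then*
$$\lambda_N\,\rho_\Omega(z)\le T(r(z))\quad\text{for } z\notin\Omega,$$
$$(1-\lambda_N)\big(1-\rho_\Omega(z)\big)\le T(r(z))\quad\text{for } z\in\Omega .$$

*Proof.* As in Step 2, we have $\lambda_NP\le H_\Omega$ and $(1-\lambda_N)(I-P)\le H_{\Omega^c}$. Evaluate these quadratic forms at $g_z$ and use (2). If exactly one of $z,w$ lies in $\Omega$, then $|w-z|\ge r(z)$, which gives both bounds. $\blacksquare$

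For example, if $d=1$ and $g(t)=2^{1/4}e^{-\pi t^2}$, then $|V_gg(u)|^2=e^{-\pi|u|^2}$ and $T(r)=e^{-\pi r^2}$.

### Sharpness

In [2, Theorem 1.6], sharpness is proved for balls by quoting a lower bound for $\operatorname{tr}H_\Omega-\operatorname{tr}H_\Omega^2$ from De Mari, Feichtinger and Nowak [4]. The following argument is direct and applies to every compact set of positive measure.

**Proposition 3.** *Let $\Omega$ be compact, with $|\Omega|>0$ and diameter $D$. For every $R>0$,*
$$\|\rho_{R\Omega}-1_{R\Omega}\|_{L^1}\ \ge\ \frac{|\Omega|}{2}\,R^{2d-1}\int\frac{|u|}{D+|u|/R}\,|V_gg(u)|^2\,du. \tag{6}$$

*Proof.* It suffices to treat $R=1$ and then apply that case to $R\Omega$, which has measure $R^{2d}|\Omega|$ and diameter $RD$.

Since $\langle g_z,g_w\rangle=\langle(I-P)g_z,g_w\rangle+\langle g_z,Pg_w\rangle$, we have
$$|\langle g_z,g_w\rangle|^2\le2|\langle(I-P)g_z,g_w\rangle|^2+2|\langle g_z,Pg_w\rangle|^2 .$$
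Integrate over $z\in\Omega$ and $w\in\Omega^c$. Enlarge the domain to all $w$ in the first term and to all $z$ in the second. By (1),
$$J\le2\int_\Omega\|(I-P)g_z\|_2^2\,dz+2\int_{\Omega^c}\|Pg_w\|_2^2\,dw=2\|\rho_\Omega-1_\Omega\|_{L^1}. \tag{7}$$

For $u\ne0$ let $n=\lfloor D/|u|\rfloor+1$. The sets $\Omega$ and $\Omega+nu$ are disjoint, so the triangle inequality gives
$$2|\Omega|=\omega(nu)\le n\,\omega(u)\le\frac{D+|u|}{|u|}\,\omega(u).$$
Insert this lower bound for $\omega(u)$ into the identity (5) and use (7). $\blacksquare$

The integral in (6) is positive and increasing in $R$. By monotone convergence it tends to $\|g\|_{M^*}^2/D\in(0,\infty]$ as $R\to\infty$. Since $|\partial(R\Omega)|=R^{2d-1}|\partial\Omega|$, Theorem 1 and Proposition 3 give the following for every compact $\Omega$ of positive measure and finite perimeter.

* If $g\in M^*$, then $\|\rho_{R\Omega}-1_{R\Omega}\|_{L^1}$ lies between two positive multiples of $R^{2d-1}$ for all $R\ge1$. So the rate in Theorem 1 is sharp.
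* If $g\notin M^*$, then $R^{1-2d}\|\rho_{R\Omega}-1_{R\Omega}\|_{L^1}\to\infty$. So the hypothesis on the window is necessary.

In particular, the upper bound in [2, Theorem 1.6] should be read with the hypotheses of [2, Theorem 1.5], from which it is deduced: $g\in M^*$, and $R$ bounded away from $0$. The second restriction is needed because the error is at least $\lceil|R\Omega|\rceil-|R\Omega|$, which tends to $1$ as $R\to0$.

## 4. Relation to earlier arguments

The quantity $J$ equals $\operatorname{tr}H_\Omega-\operatorname{tr}H_\Omega^2$, which is how it enters [1, 2]. We did not use this identity. The splitting of the error into $a$ and $b$ is already in [2], where both parts are evaluated through eigenvalue sums.

The trace computation of [2] gives $1+2J$ in place of (4), and then uses $J\le\|g\|_{M^*}^2|\partial\Omega|$. Our Step 2 loses a factor of $2$ and the symmetrization in (5) gains it back, so the final constants agree.

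The operator inequalities in Step 2, evaluated at $g_z$, are Markov's inequality for the spectral measures of $H_\Omega$ and $H_{\Omega^c}$ in the state $g_z$. Such measures are a classical tool and underlie the Berezin–Lieb inequalities. Alvarez, Camper and Mitkovski [3] apply Chebyshev's inequality to them to prove Szegő limits for continuous symbols.

Markov's inequality alone does not give Theorem 1. The two bounds in Proposition 2 carry the factors $1/\lambda_N$ and $1/(1-\lambda_N)$, and we have no information on $\lambda_N$. Step 1 is what makes the argument work: it lets us use only the better factor, which is at most $2$.
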